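\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cay}{\mathrm{Cay}}

\title{A short proof of the asymptotic rearrangement theorem via sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by a 1971 conjecture of Graham, Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan proved that any $d$ distinct elements of a group can be ordered so as to produce $d-o(d)$ different partial products. They also proved that properly edge-coloured $d$-regular graphs have rainbow paths of length $d-o(d)$, and Wilson extended this to regular digraphs.

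We give one short proof of all three results. It applies to every Eulerian digraph of minimum out-degree $d$, and so to every graph of minimum degree $d$. We keep each vertex and each colour with probability $q$, and show that the longest surviving rainbow path from a random vertex must grow quickly with $q$. The only external tool is the bounded differences inequality.
\end{abstract}

\section{Introduction}

Our starting point is a conjecture of Graham~\cite{Graham} about partial sums modulo a prime.

\begin{conj}[Graham, 1971]\label{conj:graham}
If $p$ is prime, then every set $S\subseteq\mathbb Z_p\setminus\{0\}$ has an ordering $s_1,\dots,s_d$ for which no two of the sums $s_1+\dots+s_t$, $1\le t\le d$, coincide.
\end{conj}

More generally, a finite subset $S$ of a group $\Gamma$ is \emph{rearrangeable} if it has an ordering $s_1,\dots,s_d$ whose partial products $s_1\cdots s_t$ are pairwise different. This notion has a useful translation into graph theory. Call an edge colouring of a digraph \emph{proper} if, at each vertex, no colour is repeated on the out-edges and none is repeated on the in-edges. Call a path \emph{rainbow} if it repeats no colour. The \emph{Cayley graph} $\Cay(\Gamma,S)$ has an edge $(a,as)$ of colour $s$ for all $a\in\Gamma$ and $s\in S$. Its colouring is proper, and the colours of any of its rainbow directed paths form a rearrangeable set.

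Conjecture~\ref{conj:graham} is now known for large primes, by work of Pham and Sauermann~\cite{PS} combined with earlier results, including those of~\cite{BBKMM,BK}. The first asymptotic result valid for every subset of every group was the following theorem of Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan~\cite[Theorems 1.3 and 7.1]{BFMPY}. The purpose of this paper is to give a simple proof of it.

\begin{theorem}\label{thm:groups}
For each $\eps>0$ there is $d_0$ with the following property. If $S$ is a set of $d\ge d_0$ elements of any group $\Gamma$, then some ordering of $S$ has at least $(1-\eps)d$ different partial products.
\end{theorem}

The proof in~\cite{BFMPY} first treats dense digraphs. There one passes to a robust expander, reserves random vertices and colours, finds a rainbow path forest by switchings, and links its components through the reserve. An iteration with an expanding and a non-expanding case then reduces Theorem~\ref{thm:groups} to the dense setting. By a second reduction, the same authors found rainbow paths of length $d-o(d)$ in all properly coloured $d$-regular graphs, which answers a question of Schrijver asymptotically. Complete graphs had been treated before by Alon, Pokrovskiy and Sudakov~\cite{APS}.

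We know of two later routes to Theorem~\ref{thm:groups} for finite groups, both through stronger statements. Wilson~\cite{Wilson} obtained rainbow paths of length $d-o(d)$ in all properly coloured $d$-regular digraphs, using a new reduction to the dense setting followed by versions of the expander, forest and linking lemmas of~\cite{BFMPY}. Kuang and Wang~\cite{KW} proved that every sufficiently large set of non-identity elements of a finite group is rearrangeable (see~\cite{KWabelian,NTV} for Abelian groups). Their argument uses, among other things, absorption and a structure theorem for Cayley graphs of slow growth.

We deduce Theorem~\ref{thm:groups} from the next result. A digraph is \emph{Eulerian} if each of its vertices has equal in- and out-degree.

\begin{theorem}\label{thm:paths}
For each $\eps>0$ there is $d_0$ with the following property. Every properly edge-coloured Eulerian digraph with minimum out-degree $d\ge d_0$ has a rainbow directed path with at least $(1-\eps)d$ edges.
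\end{theorem}

This contains Wilson's theorem and the results of~\cite{BFMPY} on regular graphs, almost regular graphs and dense regular digraphs (Theorems 1.5, 6.6 and 1.7 there). The deduction of Theorem~\ref{thm:groups} will give a rearrangeable subset of size $d-o(d)$ in every case, so we also recover~\cite[Theorem 1.4]{BFMPY}. As no upper bound on the degrees is needed, Theorem~\ref{thm:paths} also answers the undirected case of~\cite[Problem 8.3]{BFMPY}.

The proof consists of one lemma and one differential inequality, and it makes no distinction between sparse and dense digraphs. Let $A$ contain each vertex and each colour with probability $q$, and take a random walk of a large constant length $L$. A rainbow path in $A$ which starts at the end of the walk, and otherwise avoids it, gains $L$ edges when the walk is added to $A$. On the other hand, the walk uses any particular vertex or colour with probability at most $L/d$. We show that deleting the walk from $A$, or adding it, therefore has no more effect than changing $q$, and that the two changes add up to about $L/d$. So the length grows at rate about $d$ as $q$ goes from $0$ to $1$.

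Bounding the effect of a local modification by a derivative in the density is a familiar idea in percolation (see, for example,~\cite{AG}), and the change of measure in Lemma~\ref{lem:sprinkle} is the standard planting identity. The uncoloured form of our argument gives a known result of Mubayi and Verstra\"ete~\cite{MV}, which we discuss in Section~\ref{sec:warmup}.

\medskip
\textbf{Organisation.} Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:sprinkling} contains a warm-up and the main lemma. We prove Theorem~\ref{thm:paths} in Section~\ref{sec:paths} and Theorem~\ref{thm:groups} in Section~\ref{sec:groups}. Section~\ref{sec:concluding} gives a further application, to graphs of given average degree.

\section{Notation and preliminaries}\label{sec:prelim}

\textbf{Notation.} Digraphs have no loops or parallel edges, but may have $2$-cycles. They are finite except in Section~\ref{sec:groups}. Paths and walks are directed, and their length is their number of edges. We regard an undirected graph as an Eulerian digraph by turning each edge into a $2$-cycle of the same colour. For a coloured digraph $G$, we write $X$ for the disjoint union of its vertex set and its colour set.

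A \emph{$q$-random} set $A\subseteq X$ contains each element independently with probability $q$. A function $g\colon 2^X\to\mathbb R$ is \emph{increasing} if $g(B)\le g(B')$ whenever $B\subseteq B'$. For such a function, define the non-negative quantities
\[
I_q^+(g):=\sum_{x\in X}\E\big[g(A\cup\{x\})-g(A)\big],\qquad
I_q^-(g):=\sum_{x\in X}\E\big[g(A)-g(A\setminus\{x\})\big].
\]
The Margulis--Russo formula~\cite{Margulis,Russo} states that
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm dq}\,\E g(A)=I_q^+(g)+I_q^-(g).
\end{equation}
To see this, give each $x$ its own probability $q_x$. Then $\E g(A)$ is linear in $q_x$ with slope $\E[g(A\cup\{x\})-g(A\setminus\{x\})]$, and \eqref{eq:russo} is the chain rule.

\begin{lemma}[Bounded differences inequality~\cite{McDiarmid}]\label{lem:mcdiarmid}
Let $Z\colon 2^X\to\mathbb R$ satisfy $|Z(B\cup\{y\})-Z(B)|\le a_y$ for all $B\subseteq X$ and $y\in X$. If $A$ is $q$-random and $t>0$, then
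\[
\Prob\big(Z(A)\ge \E Z(A)+t\big)\le\exp\Big(-2t^2\Big/\sum_{y\in X}a_y^2\Big).
\]
\end{lemma}

A \emph{random walk of length $L$ from $v$} starts at $v_0=v$ and, at step $s=1,\dots,L$, follows a uniformly random out-edge of $v_{s-1}$. We write $c_s$ for the colour of this edge and $v_s$ for its head. We put
\[
(x_1,x_2,\dots,x_{2L}):=(c_1,v_1,\dots,c_L,v_L),
\]
and call the set $\{x_1,\dots,x_{2L}\}\subseteq X$ the \emph{trace} of the walk. Properness enters the proof of Theorem~\ref{thm:paths} only through the following observation.

\begin{obs}\label{obs:walk}
Consider a random walk of length $L$ from any vertex of a properly edge-coloured digraph with minimum out-degree at least $d$. For all $x,y\in X$,
\begin{itemize}
\item[(a)] $\Prob(x_j=x)\le 1/d$ for every $j$;
\item[(b)] $\Prob(x_i=y,\ x_j=x)\le 1/d^2$ whenever $i<j$ and $j\ge3$;
\item[(c)] the walk fails to be a rainbow path with probability at most $L^2/d$.
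\end{itemize}
\end{obs}

\begin{proof}
Conditional on the earlier steps, a step has a prescribed colour with probability at most $1/d$, and the same holds for a prescribed head. This gives (a), and also (b) when $x_i$ and $x_j$ come from different steps. Otherwise $(x_i,x_j)=(c_s,v_s)$ with $s\ge2$. At most one edge $(u,x)$ into $x$ has colour $y$, so the event in (b) requires $v_{s-1}=u$ and $v_s=x$. These conditions concern two different steps, so (b) holds again. Finally, step $s$ repeats a colour or a vertex with probability at most $2(s-1)/d$, and summing over $s$ gives (c).
\end{proof}

\section{Sprinkling along a random walk}\label{sec:sprinkling}

In this section we compare adding the trace of a random walk to a $q$-random set with increasing $q$. We first illustrate the use of such a comparison when there are no colours. This illustration is not needed later.

\subsection{Long paths in uncoloured digraphs}\label{sec:warmup}

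Let $G$ be an Eulerian digraph with $n$ vertices and $e(G)$ edges, and let $A$ be a $q$-random set of vertices. Let $f_v(A)$ be the greatest length of a path from $v$ whose other vertices lie in $A$. For every edge $(u,v)$ we have
\[
1\le f_u(A\cup\{v\})-f_v(A\setminus\{u\}).
\]
As $G$ is Eulerian, the sum of $f_u(A)-f_v(A)$ over all edges $(u,v)$ is zero. So summing over edges and taking expectations gives $e(G)\le\sum_v\big(I_q^+(f_v)+I_q^-(f_v)\big)$. Integrating over $q\in[0,1]$ by means of \eqref{eq:russo}, we find a path of length at least $e(G)/n$.

This conclusion is a special case of a theorem of Mubayi and Verstra\"ete~\cite{MV}, of which Riordan and Scott~\cite{RS} gave a shorter proof. Those papers grew out of the recent solution of the Erd\H os--S\'os conjecture, which can be phrased in terms of random orderings~\cite{Frederickson}. A $q$-random set is an initial segment of a random ordering, so we regard the computation above as a relative of those arguments and claim no novelty for it.

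\subsection{The sprinkling lemma}

With colours, extending a path by an edge uses two elements of $X$, a colour and a vertex. For an edge leaving a given vertex, each of these determines the other, so they cannot be treated as independently sprinkled elements. By Observation~\ref{obs:walk}(b), however, only the first step of a random walk has this defect. The next lemma shows that the resulting loss does not grow with the length of the walk.

\begin{lemma}[Sprinkling lemma]\label{lem:sprinkle}
Fix integers $k\ge2$ and $L\ge1$, and a real $M>0$. Let $G$ be a properly edge-coloured digraph with minimum out-degree at least $d\ge1$, and let $T$ be the trace of a random walk of length $L$ from a given vertex. Put
\[
\mu_x:=\sum_{j=1}^{2L}\Prob(x_j=x)\qquad\text{and}\qquad\mu:=\max_{x\in X}\mu_x.
\]
Let $1/k\le q\le1-1/k$, let $A\subseteq X$ be $q$-random and independent of the walk, and let $g\colon2^X\to[-M,M]$ be increasing. Then $\mu\le L/d$, and
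\begin{align}
\E\big[g(A\cup T)-g(A)\big]&\le\Big(\mu+\frac{k+1}{d}\Big)I_q^+(g)+O(d^{-2}),\label{eq:add}\\
\E\big[g(A)-g(A\setminus T)\big]&\le\Big(\mu+\frac{k+1}{d}\Big)I_q^-(g)+O(d^{-2}).\label{eq:delete}
\end{align}
Here and in the proof, implied constants depend only on $k$, $L$ and $M$.
\end{lemma}

\begin{proof}
Colours occur only at odd positions $j$ and vertices only at even ones, so $\mu\le L/d$ by Observation~\ref{obs:walk}(a). Also, \eqref{eq:delete} is \eqref{eq:add} for the increasing function $B\mapsto-g(X\setminus B)$ and the $(1-q)$-random set $X\setminus A$. It remains to prove \eqref{eq:add}.

Let $\Delta_x(B):=g(B\cup\{x\})-g(B)\in[0,2M]$ and $T_j:=\{x_1,\dots,x_{j-1}\}$. Adding the elements of the trace one at a time gives
\[
g(A\cup T)-g(A)=\sum_{j=1}^{2L}\Delta_{x_j}(A\cup T_j).
\]
For a fixed set $U$, the set $A\cup U$ is distributed as $A$ conditioned on the event $U\subseteq A$, which has probability $q^{|U|}$. Applying this with $U=T_j$ for each outcome of the walk, we obtain
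\begin{equation}\label{eq:plant}
\E\big[g(A\cup T)-g(A)\big]=\sum_{x\in X}\sum_{j=1}^{2L}\E\big[\rho_{x,j}(A)\Delta_x(A)\big],
\quad\text{where}\quad
\rho_{x,j}(B):=\E\big[q^{-|T_j|}\one_{\{x_j=x,\ T_j\subseteq B\}}\big].
\end{equation}
The expectation defining $\rho_{x,j}(B)$ is over the walk alone.

Fix $x$ with $\mu_x>0$, as other elements contribute nothing. One of $\rho_{x,1}$ and $\rho_{x,2}$ vanishes identically, so Observation~\ref{obs:walk}(a) gives
\begin{equation}\label{eq:first}
\rho_{x,1}+\rho_{x,2}\le\frac1{qd}\le\frac kd.
\end{equation}
Let $Z_x:=\sum_{j\ge3}\rho_{x,j}$. We always have $Z_x\le k^{2L}\mu_x$. Moreover $\E\rho_{x,j}(A)=\Prob(x_j=x)$, so $\E Z_x(A)\le\mu_x$. Adding an element $y$ to $B$ changes $Z_x(B)$ by at most
\[
a_y:=k^{2L}\sum_{j\ge3}\sum_{i<j}\Prob(x_i=y,\ x_j=x).
\]
By Observation~\ref{obs:walk}(b), each $a_y$ is $O(d^{-2})$, while $\sum_ya_y\le2Lk^{2L}\mu_x$. Hence $\sum_ya_y^2=O(\mu_x/d^2)$, and Lemma~\ref{lem:mcdiarmid} with $t=1/d$ gives
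\[
\Prob\big(Z_x(A)\ge\mu_x+1/d\big)\le\exp\big(-\Omega(1/\mu_x)\big)=O(\mu_x^2).
\]
On this exceptional event we use $Z_x\Delta_x=O(\mu_x)$, and off it we use $Z_x\Delta_x\le(\mu+1/d)\Delta_x$. Thus
\begin{equation}\label{eq:rest}
\E\big[Z_x(A)\Delta_x(A)\big]\le(\mu+1/d)\,\E\Delta_x(A)+O(\mu_x^3).
\end{equation}
Now substitute \eqref{eq:first} and \eqref{eq:rest} into \eqref{eq:plant}. This gives \eqref{eq:add}, because $\sum_x\E\Delta_x(A)=I_q^+(g)$ and $\sum_x\mu_x^3\le\mu^2\sum_x\mu_x\le2L^3/d^2$.
\end{proof}

\section{Long rainbow paths in Eulerian digraphs}\label{sec:paths}

We now repeat the argument of Section~\ref{sec:warmup} with a walk in place of an edge. The walk occasionally fails to be a rainbow path. To make the cost of this negligible, we work with an exponential of the length.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We may assume that $\eps<1$. Fix an integer $k>4/\eps$, and put
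\[
L:=k^2,\qquad\lambda:=k^3,\qquad\beta:=(L+k+1)/d.
\]
All implied constants will depend only on $k$. Let $G$ be the digraph, and let $m$ be the greatest length of a rainbow path in $G$. We may assume that $m\le d$.

For a vertex $v$ and a set $B\subseteq X$, let $\ell_v(B)$ be the greatest length of a rainbow path which starts at $v$ and has all its colours and all its other vertices in $B$. The function
\[
g_v(B):=\exp\big(\lambda\,\ell_v(B)/d\big)
\]
is increasing, and $1\le g_v\le e^{\lambda m/d}\le e^\lambda$.

Choose a vertex $v_0$ with probability proportional to its out-degree, and let $W=(v_0,\dots,v_L)$ be a random walk from $v_0$. The probability that $W$ equals a given walk $(u_0,\dots,u_L)$ is
\[
\frac1{e(G)}\prod_{s=1}^{L-1}\frac1{\deg^+(u_s)}.
\]
Let $G^*$ be obtained by reversing every edge of $G$. It is properly coloured and, since $G$ is Eulerian, has the same out-degrees as $G$. So the same experiment in $G^*$ produces $(u_L,\dots,u_0)$ with this same probability. Consequently,
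\begin{itemize}
\item[($*$)] $v_L$ has the same distribution as $v_0$, and conditional on $v_L$, the reverse of $W$ is a random walk from $v_L$ in $G^*$.
\end{itemize}
Let $T^+:=\{c_1,v_1,\dots,c_L,v_L\}$ and $T^-:=\{c_L,v_{L-1},\dots,c_1,v_0\}$ be the traces of $W$ and of its reverse. Let $R$ be the event that $W$ is a rainbow path.

For $1/k\le q\le1-1/k$, let $A\subseteq X$ be $q$-random and independent of $W$, and define
\[
\varphi=\varphi(q):=\E\,g_{v_0}(A),\qquad J^\pm:=\E\,I_q^\pm(g_{v_0}).
\]
By \eqref{eq:russo}, we have $\varphi'=J^++J^-$. We apply \eqref{eq:add} in $G$ conditional on $v_0$. Using ($*$), we also apply \eqref{eq:delete} and Observation~\ref{obs:walk}(c) in $G^*$ conditional on $v_L$. The three resulting estimates are
\begin{align}
\E\,g_{v_0}(A\cup T^+)&\le\varphi+\beta J^++O(d^{-2}),\label{eq:forward}\\
\E\,g_{v_L}(A\setminus T^-)&\ge\varphi-\beta J^--O(d^{-2}),\label{eq:backward}\\
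\E\big[\one_{R^c}\,g_{v_L}(A)\big]&\le L^2\varphi/d.\label{eq:bad}
\end{align}

Suppose that $R$ holds, and take a path attaining $\ell_{v_L}(A\setminus T^-)$. It shares no colour with $W$ and meets $W$ only at $v_L$. So $W$ followed by this path is a rainbow path, which shows that
\begin{equation}\label{eq:extend}
\ell_{v_0}(A\cup T^+)\ge L+\ell_{v_L}(A\setminus T^-)\qquad\text{on }R.
\end{equation}
It follows that we always have
\[
e^{-\lambda L/d}\,g_{v_0}(A\cup T^+)\ge g_{v_L}(A\setminus T^-)-\one_{R^c}\,g_{v_L}(A),
\]
since the right-hand side is at most $0$ when $R$ fails. Take expectations and use \eqref{eq:forward}--\eqref{eq:bad}. As $J^+\ge0$ and $\varphi\le e^\lambda$, we get
\[
\beta\varphi'=\beta(J^++J^-)\ge\Big(1-e^{-\lambda L/d}-\frac{L^2}d\Big)\varphi-O(d^{-2})\ge\frac{(\lambda-L)L}{d}\,\varphi-O(d^{-2}).
\]
Dividing by $\beta\varphi$, which is at least $1/d$, gives
\[
(\log\varphi)'\ge(k^3-k^2)\cdot\frac{k^2}{k^2+k+1}-O(1/d)\ge(1-1/k)^2\lambda-O(1/d).
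\]
Finally, we integrate over $1/k\le q\le1-1/k$. Since $0\le\log\varphi\le\lambda m/d$, this yields
\[
\frac md\ge(1-2/k)(1-1/k)^2-O(1/d)\ge1-\frac4k-O(1/d),
\]
which exceeds $1-\eps$ once $d$ is large enough in terms of $\eps$.
\end{proof}

\section{Rearrangements in arbitrary groups}\label{sec:groups}

For finite groups, Theorem~\ref{thm:groups} is now immediate. For infinite groups, translation takes the place of the random starting vertex.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $S_0$ be $S$ with the identity removed, and let $G:=\Cay(\Gamma,S_0)$. This digraph is properly coloured, and all its in- and out-degrees equal $|S_0|\ge d-1$. Suppose first that $\Gamma$ is finite. For large $d$, Theorem~\ref{thm:paths} with $\eps/2$ in place of $\eps$ gives a rainbow path
\[
a,\quad as_1,\quad as_1s_2,\quad\dots,\quad as_1\cdots s_m
\]
with $m\ge(1-\eps)d$. The elements $s_1,\dots,s_m$ are distinct, and so are their partial products. Thus they form a rearrangeable set, and any ordering of $S$ that begins with them is as required.

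If $\Gamma$ is infinite, we obtain such a path by running the proof in Section~\ref{sec:paths} with $v_0$ equal to the identity. Rainbow paths in $G$ have length at most $|S_0|$, so each $g_v$ depends on finitely many elements of $X$. Likewise, only finitely many elements can occur in a walk of length $L$ from a given vertex. Hence \eqref{eq:russo} and Lemma~\ref{lem:sprinkle} still apply.

Property ($*$) was needed only for \eqref{eq:backward} and \eqref{eq:bad}. To obtain these, multiply the vertices of both $W$ and $A$ on the left by $v_L^{-1}$. This is a colour-preserving automorphism of $G$, so it does not change the random variables in \eqref{eq:backward} and \eqref{eq:bad}. Conditional on $W$, the translate of $A$ is still $q$-random. The translate of $W$ ends at the identity and its colour sequence is uniform in $S_0^L$, so its reverse is a random walk from the identity in $G^*$. Therefore \eqref{eq:backward} and \eqref{eq:bad} follow from \eqref{eq:delete} and Observation~\ref{obs:walk}(c) as before, and the rest of the proof is unchanged.
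\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\textbf{Graphs of given average degree.} The rainbow Tur\'an problem for paths, introduced by Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}, asks how long a rainbow path is forced by average degree $D$. The best earlier bound we are aware of is $7D/18-O(1)$, due to Ergemlidze, Gy\H ori and Methuku~\cite{EGM}. Lemma~\ref{lem:sprinkle} gives the following bound, which complete graphs show to be asymptotically sharp.

\begin{theorem}
Every properly edge-coloured undirected graph with average degree at least $D$ has a rainbow path of length at least $(1-o(1))D$, as $D\to\infty$.
\end{theorem}

\begin{proof}
Deleting a vertex of degree below $d:=D/2$ keeps the average degree at least $D$, so we may assume that the minimum degree is at least $d$. Fix $k\ge3$, define $L$, $m$, $\ell_v$, $W$, $T^\pm$, $R$ and $A$ as in Section~\ref{sec:paths}, and assume that $m\le D$. Put $h_v:=\ell_v/D$, $\psi_v(q):=\E h_v(A)$ and
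\[
b(v):=\frac{k+1}d+\sum_{s=0}^{L-1}\E\Big[\frac1{\deg(v_s)}\,\Big|\,v_0=v\Big].
\]
A step from a vertex $u$ has a prescribed colour, or a prescribed head, with probability at most $1/\deg(u)$. So for a walk from $v$, the factor $\mu+(k+1)/d$ in Lemma~\ref{lem:sprinkle} is at most $b(v)$. Each vertex $v_s$ of $W$ is distributed in proportion to degree, so $\E[1/\deg(v_s)]\le1/D$ and $\E\,b(v_0)\le(L+2k+2)/D$.

By \eqref{eq:extend}, on $R$ we have
\[
L/D\le\big[h_{v_0}(A\cup T^+)-h_{v_0}(A)\big]+\big[h_{v_0}(A)-h_{v_L}(A)\big]+\big[h_{v_L}(A)-h_{v_L}(A\setminus T^-)\big].
\]
Multiply by $\one_R$ and take expectations. As $G^*=G$, reversal preserves the distribution of $W$, and it also preserves $R$. So the middle bracket contributes zero. The other two brackets are non-negative, so we may drop the indicator from them. Then Lemma~\ref{lem:sprinkle}, ($*$) and \eqref{eq:russo} give
\[
(1-L^2/d)\,L/D\le\E\big[b(v_0)\,\psi_{v_0}'(q)\big]+O(d^{-2}).
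\]
Integrating over $1/k\le q\le1-1/k$ and using $0\le\psi_v\le m/D$, we obtain
\[
m\ge\Big(1-\frac2k\Big)\frac{k^2}{k^2+2k+2}\,D-O(1),
\]
where the implied constant depends only on $k$. Since $k$ was arbitrary, the theorem follows.
\end{proof}

\textbf{Digraphs of given minimum out-degree.} Lemma~\ref{lem:sprinkle} assumes only that out-degrees are large. We used the Eulerian condition to apply it to the reversed walk as well. Our argument therefore leaves open the directed case of the following question.

\begin{problem}[{\cite[Problem 8.3]{BFMPY}}]
Is minimum out-degree $d$ enough to force a rainbow path of length $d-o(d)$ in a properly edge-coloured digraph?
\end{problem}

\end{document}
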